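\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cX}{{\cal X}}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Hypercharge Loops and the $\rho$ Parameter\\[2mm]
in Higgsless Theories from Warped Space}

\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We calculate the one-loop gauge contribution to the $\rho$ parameter of
5D Higgsless theories at order $g'^2$, including the entire Kaluza-Klein
tower. The warp factor, the bulk gauge couplings and the non-negative
brane kinetic terms are arbitrary. The result is a finite momentum
integral whose integrand has the same sign in every geometry. It equals
the standard model correction for a Higgs boson of mass $\Lambda$, and we
prove that $\Lambda^2 \geq 0.267\,m_W^2/\hat S$, where $\hat S$ is the
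tree-level oblique parameter for Planck-brane fermions. The coefficient
cannot be raised above $0.281$. Gauge loops therefore cannot imitate a
light Higgs boson in a theory with small $\hat S$. For AdS space we obtain
the integrand in closed form for any ratio of the bulk couplings. The
calculation also covers a physical Higgs boson on the TeV brane. In that
case it determines, and bounds from below, the cutoff of the logarithm
generated by the modified Higgs couplings.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

A warped extra dimension~\cite{RS} makes it possible to study dynamical
electroweak symmetry breaking in perturbation theory. In the Higgsless
theory of Csaki {\it et al.}~\cite{CGPT}, the custodial symmetry is gauged
in the bulk of anti-de~Sitter (AdS) space~\cite{ADMS}, and the $W$ and $Z$
masses come from boundary conditions. Nomura~\cite{Nomura} showed that this
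theory reproduces the standard model relations among the gauge boson
masses and couplings at leading order in $1/\pi kR$, where $k$ is the
curvature and $\pi R$ the length of the extra dimension. His result holds
for unequal bulk couplings $g_L \neq g_R$, and includes the radiative
corrections enhanced by the logarithm of the Planck scale. He also found
that a large $g_R/g_L$ raises the scale of new physics. The remaining
corrections were left open, with the suggestion that they might imitate a
light Higgs boson.

The tree-level corrections are now well understood. In the notation
of~\cite{BPRS}, the parameter $\hat T = \Delta\rho$ vanishes, while
$\hat S$ is positive in any geometry~\cite{BPR,BN,CCGT,ACGR} unless the
light fermions are spread into the bulk~\cite{deloc}. Less is known about
loops. Cacciapaglia {\it et al.}~\cite{CCGT} pointed out that the Higgs
loop of the standard model must be replaced by the loop of the full
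Kaluza-Klein (KK) tower. For $\hat S$ the answer depends on the
cutoff~\cite{BdR}. For $\hat T$ it should be finite, because the custodial
and electroweak symmetries are broken on different branes. Burdman and
Da~Rold~\cite{BdR} examined this finiteness in AdS. Fermion loops have been
computed for whole towers~\cite{fermion}. As far as we know, however, the
gauge contribution to $\hat T$ has been evaluated only with a few
resonances: in the three-site model~\cite{three}, in models of vector meson
dominance~\cite{BIRT,OR,PRS}, and in composite Higgs models~\cite{CS}. For
an arbitrary number of sites there is the estimate
$\hat T \sim g'^2/16\pi^2$ of~\cite{BIRT}. The sign is not obvious, since
resonances with general couplings can raise $\hat T$ and improve the
electroweak fit~\cite{BIRT,OR}.

In this paper we compute the gauge contribution to $\hat T$ at order $g'^2$
for the full tower in an arbitrary geometry. This extends the result
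of~\cite{Nomura} for the relation between $m_W$ and $m_Z$ to the one-loop
terms that carry no large logarithm. We find that the tower acts as a
standard model Higgs boson of a calculable mass $\Lambda$, and that
\begin{equation}
  \Lambda^2 \;\geq\; \frac{10}{21}\, e^{-\gamma}
  \Bigl( \sum_n M_n^{-2} \Bigr)^{-1}.
\label{eq:main}
\end{equation}
Here $M_n$ are the masses of the KK excitations of the $W$ boson, and
$\gamma$ is Euler's constant. The bound on $\Lambda$ is optimal to within
$2.5\%$. There is no such bound in terms of the lightest mass $M_1$ alone.

The discovery of the Higgs boson~\cite{LHC} excludes the strictly Higgsless
limit as a description of nature. We therefore keep the vacuum expectation
value (VEV) of the brane Higgs field arbitrary, so that our results also
apply to the custodial models of~\cite{ADMS}. There a Higgs coupling to $W$
of $\kappa$ times the standard one is known to shift $\hat T$ by an amount
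proportional to $(1-\kappa^2)\ln(\Lambda^2/m_h^2)$~\cite{BBRV}, with a
cutoff $\Lambda$ that is usually estimated. We calculate this cutoff and
prove a bound similar to Eq.~(\ref{eq:main}).

The paper proceeds as follows. Section~\ref{sec:theory} defines the theory
and the order to which we work. In section~\ref{sec:calc} we derive the
formula for $\hat T$, and in section~\ref{sec:bound} we determine its sign
and bound its size. Section~\ref{sec:ads} treats AdS space and discusses
the implications. We conclude in section~\ref{sec:concl}.

\section{Theory and Framework}
\label{sec:theory}

We take an $SU(2)_L \times SU(2)_R \times U(1)_X$ gauge theory on the
interval $0 \leq y \leq \pi R$, with the fixed metric
$e^{-2\sigma(y)}dx^\mu dx_\mu + dy^2$. AdS space has $\sigma = ky$. The
Euclidean action for the non-Abelian fields is
\begin{equation}
  S = \sum_{I=L,R} \int\! d^4x \int\! \frac{dy}{g_I^2}
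  \Bigl[ \frac14 F^{Ia}_{\mu\nu}F^{Ia}_{\mu\nu}
  + \frac12 e^{-2\sigma} F^{Ia}_{\mu y}F^{Ia}_{\mu y} \Bigr],
\end{equation}
where we allow $g_L$ and $g_R$ to depend on $y$. On the Planck brane,
$y=0$, we have $A^{La}_\mu = W^a_\mu$, $A^{R1,2}_\mu = 0$ and
$A^{R3}_\mu = A^X_\mu = B_\mu$. The fields $W$ and $B$ have arbitrary
kinetic terms there, which include the radiative terms of~\cite{Nomura}.
On the TeV brane, $y = \pi R$, we allow non-negative gauge kinetic terms and
a bidoublet Higgs field with warped-down VEV $v_h$. In its unitary gauge,
\begin{equation}
  {\cal L}_H = \frac{(v_h+h)^2}{8}\,(A^{La}_\mu - A^{Ra}_\mu)^2
  + \frac12 (\partial_\mu h)^2 + \frac12 m_h^2 h^2 + \cdots .
\label{eq:LH}
\end{equation}
The Higgsless theory is the limit $v_h \to \infty$.

It is convenient to join the two $SU(2)$ factors into a single chain, as in
the open moose~\cite{moose}. Define
\begin{equation}
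  R_I = \int_0^{\pi R}\! g_I^2 e^{2\sigma} dy, \qquad
  R_H = \frac{4}{v_h^2}, \qquad
  \frac1K = R_R + R_H + R_L .
\end{equation}
We introduce a coordinate $s \in [0,1]$ that starts on the Planck brane,
runs along $SU(2)_R$ to the TeV brane at $s_1 = KR_R$, crosses a segment of
length $\ell = KR_H$ to $s_2 = s_1+\ell$, and returns along $SU(2)_L$. In
the two bulk segments we set
\begin{equation}
  ds = K g_I^2 e^{2\sigma}|dy|, \qquad dm = \frac{|dy|}{K g_I^2}.
\end{equation}
In the middle segment $dm = 0$. The TeV-brane kinetic terms add point masses
to $dm$ at $s_1$ and $s_2$. The action becomes that of one $SU(2)$ gauge
field,
\begin{equation}
  S = K \int\! d^4x \Bigl[ \frac12 \int_0^1 F^a_{\mu s}F^a_{\mu s}\, ds
  + \frac14 \int_0^1 F^a_{\mu\nu}F^a_{\mu\nu}\, dm \Bigr],
\label{eq:string}
\end{equation}
with boundary values $B_\mu\tau^3$ at $s=0$ and $W^a_\mu\tau^a$ at $s=1$,
where $\tau^a$ are the generators. In the middle segment the first term is
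multiplied by $(1+h/v_h)^2$. Eliminating the gauge field there gives back
Eq.~(\ref{eq:LH}).

At leading order $m_W^2 = g^2K$, so that $K = v^2/4$ with
$v \simeq 246~{\rm GeV}$. A constant $h$ changes $K$ by
$\delta K/K = 2\ell h/v_h \equiv 2\kappa h/v$. Since $\ell = v^2/v_h^2$,
\begin{equation}
  \kappa^2 = \ell^3 .
\end{equation}
The Higgsless theory has $\ell = \kappa = 0$. A linear moose corresponds to
a measure $dm$ made of point masses.

Everything below is expressed through the bulk-to-boundary propagator
$u(s)$ of the hypercharge field at Euclidean momentum $Q$:
\begin{equation}
  u''\, ds = Q^2 u\, dm, \qquad u(0) = 1, \qquad u(1) = 0 .
\label{eq:u}
\end{equation}
We write $t = -u'(1)$, and denote by $D$ the constant value of $-u'$ in the
middle segment. The function $u$ is non-negative and convex, so that
\begin{equation}
  t(1-s) \leq u \leq 1-s, \qquad -u' \geq t .
\label{eq:convex}
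\end{equation}
Equation~(\ref{eq:u}) describes a string with mass distribution $dm$. Its
eigenvalues with both ends fixed are the squared KK masses $M_n^2$, in the
limit of small $g$ and $g'$. We use the standard product and trace
formulas for such a string~\cite{KK}, whose moose versions appear
in~\cite{CSHKT}:
\begin{equation}
  t = \prod_n \Bigl( 1 + \frac{Q^2}{M_n^2} \Bigr)^{-1}, \qquad
  \Sigma \equiv \sum_n \frac{1}{M_n^2} = \int_0^1 s(1-s)\, dm .
\label{eq:product}
\end{equation}
They require only that $dm \geq 0$ and $\Sigma < \infty$, and they imply
\begin{equation}
  t \geq e^{-Q^2\Sigma}.
\label{eq:texp}
\end{equation}
The tree-level $W^3$--$B$ mixing is $-Kt$. For fermions on the Planck brane
we thus have
\begin{equation}
  \hat S = m_W^2 \Sigma .
\label{eq:S}
\end{equation}

We work at one loop and expand in the 4D couplings $g$ and $g'$ at fixed
$K$ and $dm$. In AdS this is the expansion in $1/\pi kR$
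of~\cite{Nomura}. In the gauge sector the custodial symmetry is broken
only by the exchange of $B$. The leading term in $\hat T$ is therefore of
order $g'^2 g^0$, and we may treat $W$ as an external field and give $B$ the
Landau-gauge propagator $(g'^2/Q^2)(\delta_{\mu\nu} - q_\mu q_\nu/Q^2)$. The
Planck-brane kinetic terms and the $U(1)_X$ field enter only through the
values of $g$ and $g'$.

This prescription is explained in~\cite{OR}. It applies to loop momenta
above a scale $\mu$ with $m_Z \ll \mu \ll M_1, m_h$. The contribution from
lower momenta, including vertex and box diagrams, is common to all theories
with the same Goldstone bosons. It cancels when we compare with the
standard model, and in that difference we can let $\mu \to 0$.

\section{Hypercharge Loop Correction to the Gauge Boson Masses}
\label{sec:calc}

Let us apply a constant external field $W^a_\mu = w_\mu n^a$, where $n$ is a
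unit vector in isospin space. To second order in $w$ the effective
potential is $K_n w^2/2$, and
\begin{equation}
  \hat T = \frac{K_1 - K_3}{K},
\end{equation}
where the subscript labels the direction of $n$. The classical solution is
$A^a_\mu = s\, w_\mu n^a$. It is Abelian and has $F_{\mu\nu} = 0$, which is
what allows the whole tower to be treated at once.\footnote{For finite
$v_h$ the field $h$ is displaced at order $w^2$. The displacement does not
depend on $n$ and drops out of $\hat T$.}

We perform the Gaussian integral in two steps. First we integrate over all
fields other than $B$. Their determinant is independent of $n$ by the
custodial symmetry. They also leave a quadratic action
$(K/2)B^*_\mu \Pi_{\mu\nu}(q,w) B_\nu$, which is found by solving their
linearized equations of motion. The part of $\Pi$ linear in $w$ is odd in
$q$, and cancels because $B$ is real. Integrating over $B$ then gives
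\begin{equation}
  \frac{K_n w^2}{K} = \int\! \frac{d^4q}{(2\pi)^4}\, \frac{g'^2}{Q^2}
  \sum_e \Pi^{(2)}_n(e) + (\mbox{terms independent of } n).
\label{eq:loop}
\end{equation}
Here $\Pi^{(2)}_n(e)$ is the term of order $w^2$ in
$e_\mu\Pi_{\mu\nu}e_\nu$, and the sum runs over three unit polarizations
with $e\cdot q = 0$.

We begin with $n$ along the first axis. The field $B$ then sources
fluctuations that are charged under the background, and these do not mix
with $h$. We choose the gauge $A_s = 0$. The Wilson line $e^{i\pi}$ remains
as a dynamical field and can be placed in the boundary condition at $s=0$:
\begin{equation}
  A_\mu(0) = B_\mu\tau^3 + \partial_\mu\pi + i[\pi, B_\mu\tau^3]
  + \frac{i}{2}[\pi,\partial_\mu\pi] + \cdots .
\label{eq:bc}
\end{equation}
The two commutators contribute to the quadratic action through the term
$-Kw_\mu A^1_\mu(0)$. Let $a_\mu$, $B_\mu$ and $-i\phi$ now denote the
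components of the bulk fluctuation, of the source and of $\pi$ along
$(\tau^2 - i\tau^3)/\sqrt2$. The covariant momentum of $a_\mu$ is
$P = q + sw$. The quadratic action has real coefficients, so we can take the
amplitudes to be real. In units of $K$ it reads
\begin{equation}
  S_2 = \int a'^2 ds + \int \bigl[ P^2a^2 - (P\cdot a)^2 \bigr] dm
  + 2\phi\, w\cdot B + \phi^2\, w\cdot q ,
\end{equation}
with $a(0) = B + q\phi$ and $a(1) = 0$. Its stationary value is
$B_\mu\Pi_{\mu\nu}B_\nu$. The substitution $a = c + \phi P$ turns it into
\begin{equation}
  S_2 = \int c'^2 ds + \int \bigl[ P^2c^2 - (P\cdot c)^2 \bigr] dm
  - \phi^2\, w\cdot(q+w),
\label{eq:S2}
\end{equation}
with $c(0) = B$ and $c(1) = -\phi\,(q+w)$.

We set $B = e$ and split vectors into parts along and transverse to $q$,
labeled $\parallel$ and $\perp$. At $w = 0$ the solution is $c = ue$,
$\phi = 0$. Hence $c_\parallel$, $\phi$ and $\eta \equiv c_\perp - ue$ are
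of order $w$, and the last term of Eq.~(\ref{eq:S2}) is of third order. The
boundary conditions are $c_\parallel(0) = \eta(0) = 0$ and
$\eta(1) = w_\perp c_\parallel(1)/Q + O(w^3)$, while $c_\parallel(1)$ is
free. We also have
\begin{equation}
  P^2c^2 - (P\cdot c)^2
  = \bigl[ (Q + sw_\parallel)c_\perp - s\,w_\perp c_\parallel \bigr]^2
  + s^2 \bigl[ w_\perp^2 c_\perp^2 - (w_\perp\cdot c_\perp)^2 \bigr].
\end{equation}
By Eq.~(\ref{eq:u}), the cross term between $ue$ and $\eta$ that survives at
$w = 0$ is the surface term $-2t\, e\cdot\eta(1)$. The terms of second order
are therefore
\begin{align}
  S_2^{(2)} ={}& \bigl[ w^2 - (w\cdot e)^2 \bigr] \int s^2u^2 dm
  + E[\eta] + 4Qw_\parallel \int s\,u\, e\cdot\eta\, dm \nonumber\\
  &+ \int c_\parallel'^2\, ds - 2(w\cdot e)
  \Bigl[ \frac{t}{Q}\, c_\parallel(1) + Q\int s\,u\,c_\parallel\, dm \Bigr],
\label{eq:second}
\end{align}
where $E[f] = \int f'^2 ds + Q^2\int f^2 dm$, and where $\eta$ may now be
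taken to vanish at both ends.

To state the result we define
\begin{gather}
  \cA = \int u^2 ds, \qquad \cB = \int s^2u'^2 ds, \qquad
  \cC = Q^2\int s^2u^2 dm, \\
  \cX = \max_{f(0)=f(1)=0} \Bigl\{ 2Q^2\int s\,u\,f\, dm - E[f] \Bigr\}.
\label{eq:X}
\end{gather}
Equivalently, $\cX = Q^4\iint su(s)\,G(s,s')\,s'u(s')\,dm\,dm'$, where $G$ is
the Dirichlet Green function of Eq.~(\ref{eq:u}). Integration by parts gives
\begin{equation}
  \int 2suu'\,ds = -\cA, \qquad \cC = \cA - \cB, \qquad E[su] = \cA .
\label{eq:parts}
\end{equation}

Minimizing Eq.~(\ref{eq:second}) over $\eta$ gives
$-4w_\parallel^2\cX/Q^2$. For $c_\parallel$ we use
\begin{equation}
  t + Q^2\int_s^1 \tilde s\, u(\tilde s)\, dm(\tilde s) = u - su' ,
\end{equation}
which brings the last bracket to the form
$Q^{-1}\int (u-su')\,c_\parallel'\,ds$. Since $c_\parallel'$ is
unconstrained, the minimum is $-(w\cdot e)^2Q^{-2}\int(u-su')^2ds$, and by
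Eq.~(\ref{eq:parts}) this integral equals $3\cA - \cC$. Thus
\begin{equation}
  Q^2\, \Pi_1^{(2)}(e) = w^2\cC - 4w_\parallel^2\cX - 3(w\cdot e)^2\cA .
\end{equation}
We sum over $e$ and average over the direction of $q$, so that
$w_\parallel^2 \to w^2/4$ and $\sum_e (w\cdot e)^2 \to 3w^2/4$. This gives
$-3w^2F/(4Q^2)$, with
\begin{equation}
  F(Q^2) = 3\cA - 4\cC + 4\cX .
\label{eq:F}
\end{equation}

We next take $n$ along the third axis. Now $B$ sources only neutral
fluctuations, and these feel the background only through $h$. The middle
segment produces the mixing term $-(2K\ell D/v_h)\,h\, w\cdot B$.
Eliminating $h$, and using $4K\ell^2/v_h^2 = \ell^3 = \kappa^2$, we obtain
\begin{equation}
  \Pi_3^{(2)}(e) = -\frac{\kappa^2D^2\,(w\cdot e)^2}{Q^2 + m_h^2}.
\end{equation}
Inserting both results in Eq.~(\ref{eq:loop}), we arrive at
\begin{equation}
  \hat T = -\frac{3g'^2}{64\pi^2} \int_{\mu^2}^\infty \frac{dQ^2}{Q^2}
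  \Bigl[ F(Q^2) - \kappa^2D^2\,\frac{Q^2}{Q^2+m_h^2} \Bigr],
\label{eq:master}
\end{equation}
up to the common contribution from momenta below $\mu$.

Two known results provide checks. The standard model has $dm = 0$ and
$\ell = 1$. Then $F = D = 1$, and Eq.~(\ref{eq:master}) gives the familiar
$-(3g'^2/64\pi^2)\ln(m_h^2/\mu^2)$. The three-site Higgsless model has a
single point mass at $s = s_0$. In this case $F(0) = 1$, while for
$Q \to \infty$ we have $\cA \to s_0/3$ and $\cC, \cX \to 0$, so that
$F \to s_0$. For $s_0 = 1/2$ the logarithm above the resonance has half the
coefficient of the one below it. This agrees with the diagrammatic
calculation of~\cite{three}.

Comparing the Higgsless theory with the standard model, we see that the two
have the same $\hat T$ if the Higgs mass $m_H \gg m_Z$ of the latter is
equal to $\Lambda$, where
\begin{equation}
  \ln\Lambda^2 = \lim_{\mu\to0} \Bigl[ \ln\mu^2
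  + \int_{\mu^2}^\infty \frac{dQ^2}{Q^2}\, F(Q^2) \Bigr].
\label{eq:Lambda}
\end{equation}
For $0 < \kappa < 1$ we define $\Lambda$ by the same expression with $F$
replaced by $H/(1-\kappa^2)$, where
\begin{equation}
  H = F - \kappa^2D^2, \qquad H(0) = 1-\kappa^2 .
\end{equation}
The shift relative to the standard model with the same Higgs mass is then
\begin{gather}
  \Delta\hat T = -\frac{3g'^2}{64\pi^2}
  \Bigl[ (1-\kappa^2)\ln\frac{\Lambda^2}{m_h^2} - \kappa^2{\cal R} \Bigr],
\label{eq:shift}\\
  {\cal R} = \int_0^\infty \frac{dQ^2}{Q^2}\,
  \frac{(1-D^2)\,m_h^2}{Q^2+m_h^2}.
\end{gather}
The remainder ${\cal R}$ vanishes as $m_h/M_1 \to 0$.

\section{Sign and Size of the Correction}
\label{sec:bound}

We now bound $H$, which reduces to $F$ in the Higgsless case. Let
\begin{equation}
  \bar\cA = \cA - \tfrac13\kappa^2D^2, \qquad
  \bar\cB = \cB - \tfrac13\kappa^2D^2,
\end{equation}
so that $H = 3\bar\cA - 4\cC + 4\cX$ and $\cC = \bar\cA - \bar\cB$. The
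subtracted term equals $\int_{s_1}^{s_2}(s-s_1)^2u'^2ds$. Thus $\bar\cB$ is
the integral of $u'^2$ against a non-negative weight of total mass
$(1-\ell^3)/3$, and Eq.~(\ref{eq:convex}) gives
\begin{equation}
  \bar\cA \geq \bar\cB \geq \tfrac13(1-\kappa^2)\,t^2 .
\label{eq:Bbar}
\end{equation}

The quantity $\cX$ is bounded on both sides by Eq.~(\ref{eq:X}). Dropping
$\int f'^2ds$ and completing the square gives $\cX \leq \cC$. For a lower
bound we take $f = \beta su$ outside the middle segment, and interpolate
linearly across it. The interpolation subtracts $\beta D(s-s_1)(s_2-s)$
from $\beta su$ and lowers $E$ by $\beta^2D^2\ell^3/3$. Hence
$E[f] = \beta^2\bar\cA$ and $\cX \geq 2\beta\cC - \beta^2\bar\cA$. For every
real $\beta$ we obtain
\begin{equation}
  (3 - 4\beta^2)\bar\cA - (4 - 8\beta)\,\cC \;\leq\; H \;\leq\; 3\bar\cA .
\label{eq:beta}
\end{equation}

The choice $\beta = 1/2$ settles the sign:
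\begin{equation}
  0 < 2\bar\cA \leq H \leq 3\bar\cA .
\label{eq:sign}
\end{equation}
The bracket in Eq.~(\ref{eq:master}) is $H + \kappa^2D^2m_h^2/(Q^2+m_h^2)$,
so it is positive. Every momentum shell lowers $\hat T$, whatever the
geometry. The bracket is also at most $3\cA$, and $3\cA \leq 1$ by
Eq.~(\ref{eq:convex}).

This also proves that the integral converges in a 5D theory. There
$dm \geq n_0\,ds$ on some interval $(0,s_0)$, with $n_0 > 0$. Comparison with
a uniform string gives $u \leq \cosh[\omega(s_0-s)]/\cosh(\omega s_0)$ on
this interval, where $\omega = Q\sqrt{n_0}$. Since $u$ is decreasing, it
follows that $\cA = O(1/Q)$.

To bound $\Lambda$ we need an estimate that is exact at $Q = 0$. We combine
two choices of $\beta$. For $\beta = 1 - \sqrt3/2$ the left side of
Eq.~(\ref{eq:beta}) is $4(\sqrt3-1)\bar\cB$, and so
\begin{equation}
  H \geq \tfrac43(\sqrt3-1)(1-\kappa^2)\,t^2 > 0.976\,(1-\kappa^2)\,t^2 .
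\label{eq:est1}
\end{equation}
For $\beta = 0$ it is $3\bar\cB - \cC$. To estimate $\cC$, let
$d\nu = Q^2u\,dm$. Then $\int s\,d\nu = 1-t$ by Eq.~(\ref{eq:u}), and
$\cC \leq \int s^2(1-s)\,d\nu$ by Eq.~(\ref{eq:convex}). On the support of
$dm$ we have $\ell \leq \tilde s \equiv \max(s,1-s)$, which implies
$1-\ell^3 \geq (1-\tilde s)(1+\tilde s+\tilde s^2) \geq 3s(1-s)$. Therefore
\begin{equation}
  H \geq (1-\kappa^2)\bigl[ t^2 - \tfrac13(1-t) \bigr].
\label{eq:est2}
\end{equation}
Now $t^{2/5} \leq 1 - \frac25(1-t)$ by concavity. For $t \leq 0.94$ the right
side is at most $0.976$, and we use Eq.~(\ref{eq:est1}). For $t \geq 0.94$ we
have $1/(3t^2) < 2/5$, and we use Eq.~(\ref{eq:est2}). In both cases
\begin{equation}
  H \geq (1-\kappa^2)\,t^{12/5}.
\label{eq:H}
\end{equation}

In the Higgsless case Eq.~(\ref{eq:est2}) can be sharpened. Since
$\cX \geq 0$,
\begin{equation}
  F \geq 4\cB - \cA = \int (u + 2su')^2 ds .
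\end{equation}
This is the square completion behind Hardy's inequality. From
Eq.~(\ref{eq:u}),
\begin{equation}
  u + 2su' = t(1-3s) + \int_s^1 (\tilde s - 3s)\, d\nu(\tilde s).
\end{equation}
We square this and drop the square of the second term. Using
$\int_0^1(1-3s)^2ds = 1$,
$\int_0^{\tilde s}(1-3s)(\tilde s-3s)\,ds = \tilde s^2(3\tilde s-1)/2$ and
$s(3s-1) \geq -1/12$, we find
\begin{equation}
  F \geq t^2 + t\int s^2(3s-1)\,d\nu \geq t^2\Bigl(1 - \frac{\lambda}{12}\Bigr),
  \qquad \lambda \equiv \frac1t - 1 .
\label{eq:est3}
\end{equation}
The function $t^{1/10} = (1+\lambda)^{-1/10}$ is convex and decreasing in
$\lambda$. It equals $1$ at $\lambda = 0$ and is below $0.975$ at
$\lambda = 0.3$. It therefore lies below $1 - \lambda/12$ for
$\lambda \leq 0.3$, and below $0.976$ for $\lambda \geq 0.3$. Together with
Eq.~(\ref{eq:est1}) this gives
\begin{equation}
  F \geq t^{21/10} \qquad (\kappa = 0).
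\label{eq:Fbound}
\end{equation}

An integrand $e^{-NQ^2\Sigma}$ in Eq.~(\ref{eq:Lambda}) gives
$\Lambda^2 = e^{-\gamma}/(N\Sigma)$. Equations~(\ref{eq:texp}),
(\ref{eq:H}) and (\ref{eq:Fbound}) thus yield
\begin{align}
  \Lambda^2\Sigma &\geq \tfrac{10}{21}\,e^{-\gamma} > 0.267
  && (\kappa = 0), \label{eq:bound0}\\
  \Lambda^2\Sigma &\geq \tfrac{5}{12}\,e^{-\gamma} > 0.233
  && (0 < \kappa < 1). \label{eq:bound1}
\end{align}
The first of these is Eq.~(\ref{eq:main}). The remainder in
Eq.~(\ref{eq:shift}) is controlled in the same way. From $D \geq t$ we have
$1-D^2 \leq \min(1, 2Q^2\Sigma)$, and integration gives
\begin{equation}
  {\cal R} \leq \zeta\bigl[ 1 + \ln(1 + 1/\zeta) \bigr], \qquad
  \zeta = 2m_h^2\Sigma .
\label{eq:Rbound}
\end{equation}

We finally show that there is little room to improve
Eq.~(\ref{eq:bound0}). Since $g_L(y)$ and $g_R(y)$ are arbitrary, we can
approach the measure
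\begin{equation}
  dm = \frac{\alpha\Sigma_0}{\epsilon}\, X^{\alpha-2}\,dX
  \quad (0 < X < 1), \qquad X = \frac{s}{\epsilon},
\end{equation}
with $dm = 0$ for $s > \epsilon$ and $0 < \alpha \leq 1$. As $\epsilon \to 0$
we have $\Sigma \to \Sigma_0$. For $s < \epsilon$ the equation for $u$ is
$d^2u/dX^2 = Q^2\alpha\Sigma_0X^{\alpha-2}u$, and for $s > \epsilon$ we have
$u = t(1-s)$. Matching gives $1/t = (1-\epsilon)\Phi + \epsilon\Psi$, where
$\Phi$ and $\Psi$ are positive and independent of $\epsilon$. By the
constancy of the Wronskian, $\Phi$ is the slope at $X=1$ of the solution
that starts as $X$ at the origin. A power series gives
\begin{equation}
  \Phi = \sum_{n=0}^\infty
  \frac{(Q^2\Sigma_0)^n}{n!\,\prod_{j=1}^{n-1}(1+j\alpha)},
\end{equation}
which increases to $e^{Q^2\Sigma_0}$ as $\alpha \to 0$.

By Eq.~(\ref{eq:sign}), $F \leq t^2 + 3\epsilon\int_0^1u^2dX$. The comparison
with a uniform string shows that the last integral is $O(1/Q)$, uniformly
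in $\epsilon$. Because $F \leq 1$, the bracket in Eq.~(\ref{eq:Lambda}) at
any finite $\mu$ is an upper bound on $\ln\Lambda^2$. Taking the limits
$\epsilon \to 0$, $\alpha \to 0$ and $\mu \to 0$ in this order, we obtain
\begin{equation}
  0.267 < \inf \Lambda^2\Sigma \leq \tfrac12 e^{-\gamma} < 0.281 .
\end{equation}
The bound on $\Lambda$ is thus within $2.5\%$ of the best possible one. In
the same limit $1/t$ tends to $e^{Q^2\Sigma_0}$ uniformly on compact sets of
complex $Q^2$. This function has no zeros, so $M_1^2\Sigma \to \infty$ and
$\Lambda/M_1 \to 0$. The common identification of the cutoff with the mass
of the first resonance therefore fails for general geometries.

\section{The AdS Theory and Its Implications}
\label{sec:ads}

We now evaluate $F$ for the Higgsless theory of~\cite{CGPT,Nomura}. It has
$\sigma = ky$, constant $g_L$ and $g_R$, and no TeV-brane kinetic terms. We
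neglect powers of $T/k$, where $T = ke^{-\pi kR}$ is the resonance scale,
and define
\begin{equation}
  r = \frac{g_R^2}{g_L^2+g_R^2}, \qquad p = 1-r, \qquad
  z = \frac{Q}{T}, \qquad x = \frac{z^2}{4}.
\end{equation}
Then $K = 2T^2/[(g_L^2+g_R^2)k]$, in agreement with~\cite{Nomura}. With
$\xi = (T/k)e^{ky}$ we have $s = r\xi^2$ on the $SU(2)_R$ side and
$1-s = p\,\xi^2$ on the $SU(2)_L$ side. Equation~(\ref{eq:u}) becomes
$u'' = Vu$, with $V = x/(rs)$ for $s < r$ and $V = x/[p(1-s)]$ for $s > r$.
The solutions are $\xi I_1(z\xi)$ and $\xi K_1(z\xi)$. In terms of
\begin{equation}
  a = \frac{1}{I_0(z)}, \qquad b = \frac{zI_0(z)}{2I_1(z)}, \qquad
  \delta = b-1,
\end{equation}
matching at $s = r$ gives
\begin{equation}
  U \equiv u(r) = pa, \qquad D \equiv -u'(r) = ab, \qquad t = a^2b .
\end{equation}

All the integrals follow from two identities. For any function $\theta(s)$,
let $N_\theta = \frac12\theta''' - 2\theta'V - \theta V'$. Then
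\begin{align}
  \bigl[ \theta(u'^2 - Vu^2) - \theta'uu' + \tfrac12\theta''u^2 \bigr]'
  &= N_\theta\,u^2, \\
  (-\partial_s^2 + V)\bigl( \theta u' - \tfrac12\theta'u \bigr)
  &= N_\theta\,u .
\end{align}
We use the first with $\theta = s^2, s^3$ for $s < r$, and with
$\theta = 1-s, (1-s)^2, (1-s)^3$ for $s > r$. It is convenient to write
\begin{equation}
  Z = U + rD, \quad e_1 = x - b\delta, \quad e_2 = x - \delta^2, \quad
  e_3 = e_2 + \delta - \frac{\delta^2}{x}.
\end{equation}
The contributions of the two sides are
\begin{align}
  \cA_R &= \frac{r}{3x}\,(1 + xU^2 - Z^2), &
  \cC_R &= \frac35\cA_R - \frac r5\,(r^2D^2 + 3rUD + 3U^2 - xU^2),
  \nonumber\\
  \cA_L &= \frac{a^2p^3e_2}{3x}, &
  \cC_L &= a^2\Bigl( pe_1 - \frac23p^2e_2 + \frac15p^3e_3 \Bigr).
\end{align}

The second identity gives solutions of $(-\partial_s^2+V)\chi = sVu$ that
vanish at the outer ends of the two sides:
\begin{equation}
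  \chi_R = \frac s3\,(u - su'), \qquad
  \chi_L = (1-s)u' + \frac u2 - \frac{1-s}{3}\,\bigl[ u + (1-s)u' \bigr].
\end{equation}
The Green function $G$ is the sum of the Dirichlet Green functions of the
two sides and a term $(rp/b)\,\varphi(s)\varphi(s')$. Here $\varphi$ solves
the homogeneous equation on each side, vanishes at $s = 0,1$, and has
$\varphi(r) = 1$, with slopes $b/r$ and $-b/p$ to the left and right of
$r$. Hence
\begin{equation}
  \cX = \cX_R + \cX_L + \frac{rp}{b}\,(j_R + j_L)^2, \qquad
  \cX_I = \int_I sVu\,\chi_I\,ds - \chi_I(r)\,j_I ,
\end{equation}
where $j_I = \int_I sVu\,\varphi\,ds$. Green's identity gives
$j_R = b\chi_R/r - \chi_R'$ and $j_L = b\chi_L/p + \chi_L'$, evaluated at
$s = r$. We find
\begin{align}
  j_R + j_L &= a\bigl( x - \tfrac23 b\delta \bigr), \nonumber\\
  \cX_R &= \tfrac23\cC_R - \tfrac16 rxU^2 - \tfrac19 rZ(Z\delta + xU),
  \nonumber\\
  \cX_L &= \cC_L + a^2\Bigl[ p\Bigl(\delta e_1 - \frac x2\Bigr)
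  + \frac{p^2}{3}(2x - \delta e_1 - \delta e_2)
  + p^3\Bigl( \frac{\delta e_2}{9} - \frac x6 - \frac{e_3}{15} \Bigr) \Bigr].
\end{align}
When these are inserted in Eq.~(\ref{eq:F}) the terms cubic in $r$ cancel,
leaving
\begin{equation}
  F = pF_0 + rF_1 + rpF_2 ,
\label{eq:FAdS}
\end{equation}
with
\begin{align}
  F_0 &= a^2\Bigl[ 1 - \frac{11\delta^2}{15x} - \frac{4}{15}(x+\delta)
  - \frac{12}{5}\delta^2 + \frac{16}{9}\delta(x-\delta^2) \Bigr],
  \nonumber\\
  F_1 &= \frac{11}{15}\,\frac{1-D^2}{x}
  + D^2\Bigl( \frac{4}{15} - \frac49\delta \Bigr), \nonumber\\
  F_2 &= a^2\Bigl[ \frac{11}{15}\Bigl( \frac{2\delta+3\delta^2}{x} - 1 \Bigr)
  + \frac{4x^2}{b} - \frac{98}{45}x - \frac{32}{9}x\delta
  + \frac{8}{15}\delta^2 + \frac49\delta^3 \Bigr].
\end{align}

At small momentum this gives $F \simeq 1 - x(31p + 11r + 21rp)/12$. As a
check, the first inequality in Eq.~(\ref{eq:est3}) is an equality at order
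$Q^2$, so that $F \simeq 1 - Q^2\int s(1-s)^2(2+3s)\,dm$ in any geometry, and
the two expressions agree. At large momentum $F \simeq 44\,rT^2/(15\,Q^2)$.
Momenta near the cutoff of the 5D theory thus make a power-suppressed
contribution.

Equation~(\ref{eq:FAdS}) shows that $\ln(\Lambda/T)$ is a quadratic
polynomial in $r$. The limit $g_R \gg g_L$, which was favored
in~\cite{Nomura}, can be evaluated accurately by hand. We use
$D = z/(2I_1)$, $x\,dD^2/dx = -2\delta D^2$ and
$d(K_1/I_1)/dz = -1/(zI_1^2)$ to integrate all but one term of $F_1$:
\begin{equation}
  \ln\frac{\Lambda^2}{T^2} = \frac{11}{15}\Bigl( \ln4 - 2\gamma + \frac32 \Bigr)
  - \frac29 + \frac{4}{15}L .
\end{equation}
Here $L$ is the value of Eq.~(\ref{eq:Lambda}) for the integrand $D^2$, in
units $T = 1$. We have $D = \prod_n(1+z^2/z_n^2)^{-1}$, where $z_n$ are the
positive zeros of $J_1$, with $\sum_n z_n^{-2} = 1/8$ and
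$z_1 \simeq 3.8317$. Concavity of the logarithm gives
$e^{-z^2/4} \leq D^2 \leq (1+z^2/z_1^2)^{-z_1^2/4}$. Therefore
$\ln4 - \gamma \leq L \leq \ln z_1^2 - \gamma - \psi(z_1^2/4)$, where $\psi$
is the digamma function. This means $0.809 < L < 0.952$, and
\begin{equation}
  1.88\,T < \Lambda < 1.92\,T \qquad (g_R/g_L \to \infty).
\end{equation}
In this limit $\Lambda$ is about $0.8$ times the first KK mass,
$M_1 \simeq 2.405\,T$. For any $g_R/g_L$ we have $\Sigma = 3/(8T^2)$, and
Eq.~(\ref{eq:bound0}) gives $\Lambda > 0.84\,T$.

We can now answer the question raised in~\cite{Nomura}, as far as the gauge
loops are concerned. With Planck-brane fermions, Eqs.~(\ref{eq:S})
and~(\ref{eq:bound0}) give, in every Higgsless geometry,
\begin{equation}
  \Lambda^2 > 0.267\,\frac{m_W^2}{\hat S}.
\label{eq:ST}
\end{equation}
To imitate a Higgs boson lighter than $200~{\rm GeV}$ would require
$\hat S > 0.04$. Conversely, the mild requirement
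$\hat S \leq 3\times10^{-3}$ used in~\cite{BPR} forces
$\Lambda > 750~{\rm GeV}$. Raising $g_R/g_L$ at fixed $m_W$ does reduce
$\hat S$, but it necessarily strengthens this lower bound on $\Lambda$.
Spreading the fermions into the bulk~\cite{deloc} removes the relation
between $\hat S$ and $\Sigma$. It does not affect Eq.~(\ref{eq:main}), which
involves only the gauge sector.

For a physical Higgs boson on the TeV brane of AdS, the same measure with
$s_1 = KR_R$ and $1-s_2 = KR_L$ gives $\Sigma = (3+\ell)/(8T^2)$.
Equation~(\ref{eq:bound1}) then implies $\Lambda > 0.68\,T$ for all values of
$v_h$, $g_L$ and $g_R$. Together with Eq.~(\ref{eq:Rbound}), this gives an
explicit upper bound on the shift in Eq.~(\ref{eq:shift}).\footnote{For
$m_h = 125~{\rm GeV}$ one should add to Eq.~(\ref{eq:shift}) the terms that
vanish for $m_Z/m_h \to 0$. They come from momenta of order the weak scale,
and depend on the extra dimension only through $\kappa$.}

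\section{Conclusions}
\label{sec:concl}

We have obtained the one-loop gauge correction to the $\rho$ parameter at
order $g'^2$ in 5D theories with a bulk custodial symmetry, with or without
a Higgs boson on the TeV brane. The sum over the KK tower reduces to
Eq.~(\ref{eq:master}), which involves only the propagators of one ordinary
differential equation. The correction is finite, and all momenta contribute
with the same negative sign. Its size is that of a Higgs loop with a mass
$\Lambda$ bounded below by $(\sum_n M_n^{-2})^{-1/2}$ times a number that we
have determined to within $2.5\%$ in the Higgsless case. For the AdS theory
of~\cite{CGPT,Nomura} we have given the integrand in closed form for all
$g_R/g_L$.

Our results concern the two-derivative gauge and Higgs action on a fixed
background, at leading order in the weak gauge couplings. We have not
computed the one-loop correction to $\hat S$, which needs a counterterm, or
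the fermion loops, which depend on the top quark sector and can have either
sign. Equation~(\ref{eq:master}) shows that a positive $\hat T$ in these
theories has to come from such additional sources. The same Abelian
background can be used for a Higgs field in the bulk or for a
pseudo-Goldstone Higgs boson, and it would be useful to know whether the
sign persists there.

\begin{thebibliography}{99}

\bibitem{RS}
L.~Randall and R.~Sundrum, arXiv:hep-ph/9905221.

\bibitem{CGPT}
C.~Csaki, C.~Grojean, L.~Pilo and J.~Terning, arXiv:hep-ph/0308038.

\bibitem{ADMS}
K.~Agashe, A.~Delgado, M.~J.~May and R.~Sundrum, arXiv:hep-ph/0308036.

\bibitem{Nomura}
Y.~Nomura, arXiv:hep-ph/0309189.

\bibitem{BPRS}
R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, arXiv:hep-ph/0405040.
The parameters are rescaled versions of those of M.~E.~Peskin and
T.~Takeuchi, Phys.\ Rev.\ D {\bf 46}, 381 (1992).

\bibitem{BPR}
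R.~Barbieri, A.~Pomarol and R.~Rattazzi, arXiv:hep-ph/0310285.

\bibitem{BN}
G.~Burdman and Y.~Nomura, arXiv:hep-ph/0312247.

\bibitem{CCGT}
G.~Cacciapaglia, C.~Csaki, C.~Grojean and J.~Terning, arXiv:hep-ph/0401160.

\bibitem{ACGR}
K.~Agashe, C.~Csaki, C.~Grojean and M.~Reece, arXiv:0704.1821.

\bibitem{deloc}
G.~Cacciapaglia, C.~Csaki, C.~Grojean and J.~Terning, arXiv:hep-ph/0409126;
R.~S.~Chivukula, E.~H.~Simmons, H.~J.~He, M.~Kurachi and M.~Tanabashi,
arXiv:hep-ph/0504114.

\bibitem{BdR}
G.~Burdman and L.~Da~Rold, arXiv:0809.4009.

\bibitem{fermion}
M.~Carena, E.~Ponton, J.~Santiago and C.~E.~M.~Wagner, arXiv:hep-ph/0607106;
B.~Coleppa, S.~Di~Chiara and R.~Foadi, arXiv:hep-ph/0612213.

\bibitem{three}
S.~Matsuzaki, R.~S.~Chivukula, E.~H.~Simmons and M.~Tanabashi,
arXiv:hep-ph/0607191, Eq.~(1.2). See also S.~Dawson and C.~B.~Jackson,
arXiv:hep-ph/0703299.

\bibitem{BIRT}
R.~Barbieri, G.~Isidori, V.~S.~Rychkov and E.~Trincherini, arXiv:0806.1624.

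\bibitem{OR}
A.~Orgogozo and S.~Rychkov, arXiv:1111.3534.

\bibitem{PRS}
A.~Pich, I.~Rosell and J.~J.~Sanz-Cillero, arXiv:1310.3121.

\bibitem{CS}
R.~Contino and M.~Salvarezza, arXiv:1504.02750.

\bibitem{LHC}
ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.

\bibitem{BBRV}
R.~Barbieri, B.~Bellazzini, V.~S.~Rychkov and A.~Varagnolo, arXiv:0706.0432.

\bibitem{moose}
D.~T.~Son and M.~A.~Stephanov, arXiv:hep-ph/0304182. For the analogy with
masses and springs, see H.~Georgi, arXiv:hep-ph/0408067.

\bibitem{KK}
I.~S.~Kac and M.~G.~Krein, Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 103}, 19
(1974).

\bibitem{CSHKT}
R.~S.~Chivukula, E.~H.~Simmons, H.~J.~He, M.~Kurachi and M.~Tanabashi,
arXiv:hep-ph/0410154.

\end{thebibliography}
\end{document}
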